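\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sb}{\overline{\mathcal S^+}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\A}{\mathcal A}
\newcommand{\Rf}{\mathscr R}
\newcommand{\kk}{\mathbf k}
\newcommand{\norm}[1]{\lVert#1\rVert}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=4pt,topsep=5pt}
\title[Exact counts of ends and components]{Exact counts of ends and components in an indefinite superlinear Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

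\begin{abstract}
We consider the positive solutions of $-u''=\lambda u+a(x)u^p$, $u(-1)=u(1)=0$, for a sign-changing weight with $n$ positive intervals. Sampedro~\cite{S} proved that the solution set has at least $2^n-1$ ends and, for generic weights, at least $2^{n-1}$ noncompact components. We determine these numbers. If $a$ is unimodal on each positive interval, there are exactly $2^n-1$ solutions for all sufficiently negative $\lambda$, all nondegenerate, and hence exactly $2^n-1$ ends. If a $\mathcal C^1$ weight decreases and then increases within one positive interval, there are infinitely many ends. Generically, the number of noncompact components is either exactly $2^{n-1}$ or infinite, and the critical points of $a$ decide which. For even unimodal weights with $a(0)<0$, we find at least $2^{n/2-1}$ symmetry-breaking points and show that the principal component contains nonsymmetric ends.
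\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

We count the unbounded branches and the noncompact components in the bifurcation diagram of positive solutions of
\begin{equation}\label{Eq1.1}
\begin{cases}
-u''=\lambda u+a(x)u^p&\text{in }(-1,1),\\
u(-1)=u(1)=0.
\end{cases}
\end{equation}
Here $\lambda\in\R$, $p\ge2$ is an integer, and $a\in\mathcal C([-1,1])$ changes sign. The known lower bounds for these numbers depend only on the sign pattern of $a$. We show that the exact values are determined by the monotonicity of $a$ where it is positive.

As in \cite{FLS,S}, two conditions are always assumed.
\begin{itemize}[leftmargin=3em]
\item[$(H_a)$] For some $n\ge1$ and $-1=\tau_0\le\sigma_1<\tau_1<\dots<\sigma_n<\tau_n\le\sigma_{n+1}=1$, one has $a>0$ on the intervals $I_i^+=(\sigma_i,\tau_i)$ and $a<0$ on those intervals $(\tau_i,\sigma_{i+1})$ that are nonempty.
\item[$(H_g)$] For each $i$ there is $\gamma_i>0$ such that $a(x)/\operatorname{dist}(x,\partial I_i^+)^{\gamma_i}$ extends from $I_i^+$ to a positive continuous function on $[\sigma_i,\tau_i]$.
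\end{itemize}

Let $\mathcal S^+\subset\R\times\mathcal C^2([-1,1])$ be the set of pairs $(\lambda,u)$ with $u$ a positive solution. Its closure $\Sb$ contains one further point, $\oo=(\pi^2/4,0)$. Removing the isolated points of $\Sb$ leaves a locally finite graph $G$, by \cite{S}. The component of $G$ through $\oo$ is the \emph{principal component}. A \emph{ray} is a continuous injective curve $[0,\infty)\to G$ along which $\lambda\to-\infty$. Two rays define the same \emph{end} if, for every $b\in\R$, they have tails in one component of $G\cap\{\lambda<b\}$. We write $e(G)$ for the number of ends and $K$ for the number of noncompact components.

Feltrin, L\'opez-G\'omez and Sampedro~\cite{FLS} found $\rho>0$ and $\lambda_*<0$ such that, for $\lambda<\lambda_*$, the \emph{label}
\[
J(u)=\{i:\norm u_{L^\infty(I_i^+)}>\rho\}
\]
is a nonempty subset of $\{1,\dots,n\}$ and is locally constant on $\mathcal S^+$. They showed that every nonempty label occurs. Sampedro~\cite[Th.~1.1]{S} then proved that every nonempty label is carried by at least one end. Our first two theorems give the number of ends with each label.

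We call $I_i^+$ \emph{unimodal} if, for some $x_i\in I_i^+$, the weight is strictly increasing on $[\sigma_i,x_i]$ and strictly decreasing on $[x_i,\tau_i]$. No differentiability is required, and the maximum may be arbitrarily flat. The \emph{Morse index} of a solution is the number of negative Dirichlet eigenvalues of $-\partial_x^2-\lambda-pau^{p-1}$. The solution is \emph{nondegenerate} if zero is not an eigenvalue.

\begin{theorem}[Exact multiplicity]\label{Th1.1}
Let $J\subset\{1,\dots,n\}$ be nonempty, and suppose that $I_i^+$ is unimodal for every $i\in J$. There is $\lambda_J<\lambda_*$ such that, for each $\lambda<\lambda_J$, exactly one positive solution has label $J$. It is nondegenerate and has Morse index $|J|$. Exactly one end has label $J$.

In particular, if all positive intervals are unimodal, then \eqref{Eq1.1} has exactly $2^n-1$ positive solutions for all sufficiently negative $\lambda$, and $e(G)=2^n-1$.
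\end{theorem}

When $a$ is of class $\mathcal C^1$ on $I_i^+$, a \emph{well} is an interval $[\alpha,\beta]\subset I_i^+$ with $a'(\alpha)<0<a'(\beta)$.

\begin{theorem}[Infinitely many ends]\label{Th1.2}
Let $a$ be of class $\mathcal C^1$ on every positive interval. If $I_i^+$ contains a well, then each label $J\ni i$ is carried by infinitely many ends. If there are $m\ge1$ pairwise disjoint wells, then \eqref{Eq1.1} has at least $c|\lambda|^{m/2}$ positive solutions for all sufficiently negative $\lambda$, with $c>0$ independent of $\lambda$.
\end{theorem}

Suppose that $a$ is $\mathcal C^1$ on the positive intervals and is constant on no subinterval of them. Then each positive interval either is unimodal or contains a well. For all such weights the two theorems give a complete alternative: $e(G)=2^n-1$ if every positive interval is unimodal, and $e(G)=\infty$ otherwise.

For an integer $r\ge2$, let $\A_n$ be the open subset of $\mathcal C^r([-1,1])$ formed by the weights that are negative at $\pm1$ and have exactly $2n$ zeros, all simple. By \cite[Th.~1.3]{S}, the inequality $K\ge2^{n-1}$ holds on a residual subset of $\A_n$. It is asked in \cite[Sec.~7.2]{S} whether the value $2^{n-1}$ is attained for every $n$. We show that it is attained, and that it is generically the only finite value.

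\begin{theorem}[Generic components]\label{Th1.3}
For all $a$ in a residual subset of $\A_n$,
\[
K=\begin{cases}
2^{n-1}&\text{if $a$ has exactly $n$ critical points in $\{a>0\}$},\\
\infty&\text{otherwise}.
\end{cases}
\]
Each case occurs on a residual subset of a nonempty open subset of $\A_n$. In the first case, the label of the end of the principal component has odd cardinality, and every other noncompact component joins a label of odd cardinality to one of even cardinality.
\end{theorem}

For even weights, a \emph{symmetry-breaking point} is an even positive solution that is a limit in $\mathcal S^+$ of solutions that are not even. If $a(0)<0$, then $n$ is even and \cite[Th.~1.4]{S} guarantees one such point. Whether the ends made of nonsymmetric solutions are connected to the principal branch is a further question raised in \cite[Sec.~7]{S}.

\begin{theorem}[Even weights]\label{Th1.4}
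Let $a$ be even, with $a(0)<0$ and all positive intervals unimodal. Then $G$ has at least $2^{n/2-1}$ symmetry-breaking points, the principal component has at least two ends made of nonsymmetric solutions, and
\[
K\le2^{n-1}-2^{n/2-1}.
\]
For $n=2$, the principal component is the only noncompact component and contains all three ends.
\end{theorem}

The lower bound $2^n-1$ for the number of solutions was conjectured by G\'omez-Re\~nasco and L\'opez-G\'omez~\cite{GRLG}, explored numerically by Fencl and L\'opez-G\'omez~\cite{FL}, and proved in \cite{FLS}. Feltrin and Troestler~\cite{FT} obtained exact multiplicity in another regime, where the negative part of the weight is large. We use the degree formula of \cite{FLS}, and the graph structure and generic regularity established in \cite{S}. These results are stated in Section~\ref{Sec2}.

After rescaling, the limit $\lambda\to-\infty$ is a semiclassical limit. For the Schr\"odinger equation $-\eps^2\Delta v+V(x)v=v^p$, Cao, Li and Luo~\cite{CLL} proved uniqueness of multi-bump solutions concentrating at prescribed points, under assumptions on the local expansion of $V$. Theorem~\ref{Th1.1} covers all positive solutions and assumes no expansion. Its main tool is the Wronskian identity \eqref{Eq3.5}, which contains no derivative of the weight. This identity is in the tradition of the comparisons with $v$ and $v'$ used by Kwong~\cite{Kwong}.

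Clusters of spikes near local maxima of $V$, which correspond to our wells, were constructed by Kang and Wei~\cite{KW} and by del Pino, Felmer and Tanaka~\cite{DFT}. Felmer, Mart\'inez and Tanaka~\cite{FMT} proved lower bounds for the number of positive solutions on the line, with a growth order governed by the number of local maxima of $V$. The cluster mechanism and the form of the counting estimate in Theorem~\ref{Th1.2} come from these works. What we add is that, for the indefinite Dirichlet problem, each prescribed number of spikes persists along a ray and determines its own end. For this we shoot along paths of parameters, following the method of Papini and Zanolin~\cite{PZ}.

Section~\ref{Sec2} contains the basic estimates. Theorems~\ref{Th1.1}--\ref{Th1.4} are proved in Sections~\ref{Sec3}--\ref{Sec6}, respectively, and Section~\ref{Sec7} gives examples.

\section{The solution graph and energy estimates}\label{Sec2}

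\subsection{Results from earlier work}
The positive solutions are the nonzero fixed points of the compact map
\[
\Phi_\lambda(w)=(-\partial_x^2)^{-1}\bigl(\lambda w^++a(w^+)^p\bigr)
\]
on $\mathcal C([-1,1])$, where the inverse is taken with Dirichlet conditions. Let $\iota_\lambda(u)$ be the Leray--Schauder index of an isolated positive solution. At a nondegenerate solution with Morse index $\mu$ it equals $(-1)^\mu$. The kernel of the linearization always has dimension at most one. By the Lyapunov--Schmidt reduction, $\iota_\lambda(u)$ is therefore, up to sign, the index of an isolated zero of a real function of one variable. Hence $|\iota_\lambda(u)|\le1$.

We use the following facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} \cite[Lems.~2.2--2.5, Prop.~3.3]{FLS} For $\lambda<\lambda_*$, the positive solutions with a given nonempty label $J$ form a compact set, around which $I-\Phi_\lambda$ has degree $(-1)^{|J|}$. As $\lambda\to-\infty$, the positive solutions tend to zero on compact subsets of the interior negative intervals, uniformly over all solutions.
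\item\label{F2} \cite[Lems.~2.2 and~2.3, Prop.~2.4]{S} For every $b\in\R$, the set $\Sb\cap\{\lambda\ge b\}$ is compact and is the union of a finite graph and finitely many isolated points. There are finitely many positive solutions for each $\lambda$. The principal component is noncompact. Near $\oo$, the positive solutions form a single arc parametrized by $\int_{-1}^1u\cos(\pi x/2)\,dx$.
\item\label{F3} \cite[Lem.~2.6]{S} Let $\Gamma$ be a union of components of $\Sb\cap\{b\le\lambda\le b'\}$ with $\oo\notin\Gamma$. Then $\sum_{u:(\lambda,u)\in\Gamma}\iota_\lambda(u)$ does not depend on $\lambda\in[b,b']$.
\item\label{F4} \cite[Th.~1.3]{S} For $a$ in a residual set $\mathcal R_n\subset\A_n$, the principal component is a half-line and every other noncompact component is a line, with $\lambda\to-\infty$ at each end. Thus $e(G)=2K-1$, where both sides may be infinite.
\end{enumerate}
By \ref{F2} and K\"onig's lemma, every connected subgraph of $G$ on which $\lambda$ is unbounded below contains a ray.

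The integrality of $p$ enters only through \ref{F2}--\ref{F4}. Our proofs of the assertions about solutions at fixed $\lambda$ in Theorems~\ref{Th1.1} and~\ref{Th1.2} are valid for every real $p>1$.

\subsection{Rescaling}
For $\lambda<0$, set $\lambda=-\eps^{-2}$ and $u=\eps^{-2/(p-1)}v$. The equation becomes
\begin{equation}\label{Eq2.1}
\eps^2v''=v-a(x)v^p.
\end{equation}
We identify $(\lambda,u)$ with $(\eps,v)$. The letters $c$ and $C$ denote positive constants independent of $\eps$ and $v$. Define
\[
g=v^2-\eps^2v'^2,\qquad E=-\frac g2+\frac{a\,v^{p+1}}{p+1},\qquad q=\frac{\eps v'}{v},
\]
the last where $v>0$. Differentiation gives
\begin{equation}\label{Eq2.2}
g'=2av^pv',\qquad
\eps q'=1-q^2-av^{p-1}=-\frac{2E}{v^2}-\frac{p-1}{p+1}\,av^{p-1}.
\end{equation}
If $a$ is monotone or $\mathcal C^1$ on $[y,z]$, then, with a Stieltjes integral,
\begin{equation}\label{Eq2.3}
E(z)-E(y)=\frac1{p+1}\int_y^zv^{p+1}\,da.
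\end{equation}
Fix $\delta\in(0,1)$ with $p\norm a_\infty\delta^{p-1}\le1/2$. Wherever $0\le v\le\delta$, we have
\begin{equation}\label{Eq2.4}
\tfrac12v\le\eps^2v''\le\tfrac32v,\qquad 1-pav^{p-1}\ge\tfrac12.
\end{equation}
A local maximum of a positive solution satisfies $av^{p-1}\ge1$. It therefore lies in a positive interval, and $v>\delta$ there.

\begin{lemma}\label{Lem2.1}
Let $v$ solve \eqref{Eq2.1} on $[y,z]$, with $0\le v\le\delta$. Then
\[
v(x)\le v(y)e^{-(x-y)/(2\eps)}+v(z)e^{-(z-x)/(2\eps)},\qquad \int_y^zv^{p+1}\,dx\le C\eps.
\]
If $z-y\ge2\eps$, then $|E|\le Ce^{-(z-y)/(2\eps)}$ at the midpoint of $[y,z]$. At a critical point of $v$ in $[y,z]$, one has $E\le-v^2/4$.
\end{lemma}
\begin{proof}
Since $\eps^2v''\ge v/4$, the maximum principle gives the pointwise bound, and the integral bound follows. Within distance $\eps$ of the midpoint, both $v$ and $\eps^2v''$ are at most $Ce^{-(z-y)/(4\eps)}$. Interpolation gives the same bound for $\eps|v'|$, which proves the estimate for $|E|$. The last assertion follows from the choice of $\delta$.
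\end{proof}

\begin{lemma}\label{Lem2.2}
There is $c_0>0$ such that, for small $\eps$, every positive solution of the Dirichlet problem satisfies
\begin{gather}
-\coth\frac{\tau_i-x}{\eps}\le q(x)\le\coth\frac{x-\sigma_i}{\eps}\qquad(x\in I_i^+),\label{Eq2.5}\\
E(\sigma_i)\ge-e^{-c_0/\eps},\qquad E(\tau_i)\ge-e^{-c_0/\eps}.\label{Eq2.6}
\end{gather}
\end{lemma}
\begin{proof}
On $I_i^+$ we have $\eps q'\le1-q^2$. For $y\in I_i^+$, the function $\coth((x-y)/\eps)$ solves the corresponding equation for $x>y$ and tends to $+\infty$ as $x\downarrow y$. It therefore bounds $q$ from above. Letting $y\downarrow\sigma_i$ gives the upper bound in \eqref{Eq2.5}, and reflection gives the lower bound.

On the closure of a negative interval, $v$ is convex. By \eqref{Eq2.2}, $g$ increases while $v$ decreases and decreases while $v$ increases. Thus $g\le(\min v)^2$ there. The minimum is zero if the interval reaches $\pm1$. Otherwise it is at most $e^{-c/\eps}$, by \ref{F1} and Lemma~\ref{Lem2.1} applied on a fixed compact subinterval. At an endpoint shared with a positive interval we have $a=0$, so $E=-g/2$. Finally, $E\ge0$ at $x=\pm1$. This proves \eqref{Eq2.6}.
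\end{proof}

Since $\coth1<2$, we have $q\ge-2$ on $(\sigma_i,\tau_i-\eps]$ and $q\le2$ on $[\sigma_i+\eps,\tau_i)$.

\section{Unimodal intervals and exact multiplicity}\label{Sec3}
We show that every solution with label $J$ has Morse index $|J|$ and is nondegenerate. The degree formula then leaves room for only one solution.

Let $J$ be as in Theorem~\ref{Th1.1}. We work with an arbitrary sequence of positive solutions $(\eps,v)$ with label $J$ and $\eps\to0$, and omit the sequence index. A property that holds eventually along every such sequence holds for all solutions with label $J$ and sufficiently small $\eps$.

\subsection{Location of the maxima}
For $i\in J$, formula \eqref{Eq2.3} shows that $E$ increases on $[\sigma_i,x_i]$ and decreases on $[x_i,\tau_i]$. Hence, by \eqref{Eq2.6},
\begin{equation}\label{Eq3.1}
E\ge-e^{-c_0/\eps}\qquad\text{on }[\sigma_i,\tau_i].
\end{equation}

\begin{lemma}\label{Lem3.1}
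For small $\eps$, the function $v$ has exactly one local maximum $\xi_i$ in each $I_i^+$ with $i\in J$, and no others. Moreover, $\xi_i\to x_i$. For every sufficiently small fixed $t>0$ and all small $\eps$,
\begin{equation}\label{Eq3.2}
\begin{aligned}
v(x)&\ge e^{-3t/\eps}&&\text{if }|x-x_i|\le t\text{ for some }i\in J,\\
v(x)&\le e^{-t/(3\eps)}&&\text{if }|x-x_i|\ge t\text{ for all }i\in J.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
At a local maximum, $u>\delta\eps^{-2/(p-1)}>\rho$. Hence all local maxima lie in intervals $I_i^+$ with $i\in J$. Fix such an $i$ and a compact interval $I'\subset I_i^+$. On $I'\cap\{v\ge\delta\}$, formulas \eqref{Eq2.2} and \eqref{Eq3.1} give $\eps q'\le-c$, while $|q|\le2$. Consequently,
\begin{equation}\label{Eq3.3}
\text{every subinterval of $I'$ on which $v\ge\delta$ has length at most $C\eps$,}
\end{equation}
where $C$ depends on $I'$.

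We first prove that the local maxima in $I_i^+$ tend to $x_i$. Suppose that, along a subsequence, local maxima $\xi$ converge to $\bar\xi\in[\sigma_i,x_i)$. The case $\bar\xi>x_i$ is symmetric. Put $L=(x_i-\bar\xi)/2$ and $I'=[x_i-L,x_i]$, and fix $t>0$ with
\[
7(p+1)t<\min\{c_0,L/6\}.
\]
Since $v(\xi)>\delta$ and $q\ge-2$ on $[\xi,x_i]$, we have $v\ge\delta e^{-6t/\eps}$ on $[\bar\xi+t,\bar\xi+2t]$. The increment of $a$ over this fixed interval is positive. By \eqref{Eq2.3} and \eqref{Eq2.6},
\[
E\ge-e^{-c_0/\eps}+ce^{-6(p+1)t/\eps}\ge e^{-7(p+1)t/\eps}\qquad\text{on }I'.
\]
By \eqref{Eq2.2}, $\log v$ is then concave on $I'$. Thus $I'\cap\{v\ge\delta\}$ is an interval, possibly empty, and its length is $O(\eps)$ by \eqref{Eq3.3}. It follows that $v\le\delta$ on a subinterval of $I'$ of length $L/3$. At its midpoint, Lemma~\ref{Lem2.1} gives $E\le Ce^{-L/(6\eps)}$. This contradicts the lower bound.

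Suppose next that, along a subsequence, $I_i^+$ contains two local maxima $\xi<\xi'$. Then $\xi'-\xi\to0$. There is a local minimum $y\in(\xi,\xi')$, where $av^{p-1}\le1$ and $v\ge\delta e^{-2(\xi'-\xi)/\eps}$. Hence
\[
E(y)\le-\frac{p-1}{2(p+1)}\,v(y)^2\le-ce^{-4(\xi'-\xi)/\eps},
\]
contrary to \eqref{Eq3.1}.

Every component of $\{v>\delta\}$ contains a local maximum. By \eqref{Eq3.3}, applied on a fixed neighborhood of $x_i$, it lies within distance $C\eps$ of that maximum. Lemma~\ref{Lem2.1} on the complementary intervals, together with $v(\pm1)=0$, gives the upper bound in \eqref{Eq3.2}. It also shows that $u$ is exponentially small on any positive interval without a local maximum. Hence every $i\in J$ has one. The lower bound in \eqref{Eq3.2} follows from $v(\xi_i)>\delta$, $|q|\le2$ and $\xi_i\to x_i$.
\end{proof}

\begin{lemma}\label{Lem3.2}
For every sufficiently small fixed $t>0$, all small $\eps$ and all $i\in J$,
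\[
E\ge e^{-7(p+1)t/\eps}\quad\text{and}\quad g>0\qquad\text{on }[x_i-t,x_i+t].
\]
\end{lemma}
\begin{proof}
By \eqref{Eq3.2}, $v\ge e^{-6t/\eps}$ on $[x_i-2t,x_i+2t]$. Apply \eqref{Eq2.3} and \eqref{Eq3.1} on $[x_i-2t,x_i-t]$ and on $[x_i+t,x_i+2t]$. This gives
\[
E(x_i\pm t)\ge-e^{-c_0/\eps}+ce^{-6(p+1)t/\eps}.
\]
Since $E$ increases and then decreases, the first assertion follows when $7(p+1)t<c_0$.

The second assertion says that $|q|<1$. Suppose that $q(y)\le-1$ for some $y\in[x_i-t,x_i+t]$. By \eqref{Eq2.2}, we then have $q\le-1$ and $\eps q'\le-av^{p-1}$ on $[y,\tau_i)$. Integrating over $[x_i+t,x_i+2t]$ gives
\[
q(x_i+2t)\le-1-ce^{-6(p-1)t/\eps}.
\]
On the other hand, \eqref{Eq2.5} gives $q(x_i+2t)\ge-1-3e^{-2(\tau_i-x_i-2t)/\eps}$. For small $t$ these bounds are incompatible as $\eps\to0$. The inequality $q(y)\ge1$ is excluded by reflection.
\end{proof}

\subsection{Nondegeneracy and the Morse index}
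The linearization, multiplied by $\eps^2$, is
\[
\mathcal L\phi=-\eps^2\phi''+(1-pav^{p-1})\phi.
\]
For a solution of $\mathcal L\phi=0$, put $h=\phi/v$ and $\omega=\eps^2v^2h'=\eps^2(v\phi'-v'\phi)$. Define
\begin{equation}\label{Eq3.4}
W=\frac{v'}v\,\omega+\frac{p-1}2\,gh
=\eps^2v'\phi'-\eps^2v'^2h+\frac{p-1}2\,gh.
\end{equation}
Then
\begin{equation}\label{Eq3.5}
\omega'=-(p-1)av^{p+1}h,\qquad W'=-(p+1)Eh'.
\end{equation}
The first identity follows from the equations for $v$ and $\phi$. For the second, the terms containing $\omega'$ and $g'$ cancel by \eqref{Eq2.2}. Since $\eps^2v^2(v'/v)'=g-av^{p+1}$, what remains is
\[
W'=\Bigl(\frac{p+1}2\,g-av^{p+1}\Bigr)h'=-(p+1)Eh'.
\]

Fix $d>0$ so small that Lemmas~\ref{Lem3.1} and~\ref{Lem3.2} apply with $d$ in place of $t$, and such that $D_i=[x_i-d,x_i+d]\subset I_i^+$ for $i\in J$. Then fix $0<t<d/(21(p+1))$.

\begin{lemma}\label{Lem3.3}
For small $\eps$ and $i\in J$, the second Neumann eigenvalue of $\mathcal L$ on $D_i$ is positive.
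\end{lemma}
\begin{proof}
Write $y_0=x_i-d$, $y_1=x_i-t$, $y_2=x_i+t$ and $y_3=x_i+d$. By Lemma~\ref{Lem3.2}, $E>0$ and $g>0$ on $D_i$. Thus $q$ decreases strictly on $D_i$, and it vanishes at $\xi_i$. In particular, $v'(y_0)>0>v'(y_3)$. The choice of $t$, together with \eqref{Eq3.2} and Lemma~\ref{Lem3.2}, gives
\begin{equation}\label{Eq3.6}
E_0:=\min_{[y_1,y_2]}E>\max\{v(y_0),v(y_3)\}.
\end{equation}

Let $\mathcal L\phi=0$, with $\phi(y_0)=1$ and $\phi'(y_0)=0$. By Sturm's theory, it suffices to show that either $\phi$ has no zero in $D_i$, or it has exactly one zero and $\phi'(y_3)<0$. Indeed, in both cases the Pr\"ufer angle, which starts at $\pi/2$, ends below $3\pi/2$.

On $[y_0,y_1]\cup[y_2,y_3]$ we have $v\le\delta<1$, so $\phi''$ has the sign of $\phi$ by \eqref{Eq2.4}. Hence $\phi$ is positive and increasing on $[y_0,y_1]$. Suppose that it has a first zero $z\in(y_1,y_3]$. If $z\ge y_2$, then $\phi'<0$ on $[z,y_3]$ and we are done. Assume therefore that $y_1<z<y_2$.

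We have $\omega(y_0)=-\eps^2v'(y_0)<0$. By \eqref{Eq3.5}, $\omega$ decreases up to $z$. Thus $h'<0$ on $[y_0,z]$, and $W$ increases there. From \eqref{Eq3.4} and $g>0$,
\[
W(y_0)\ge-v(y_0)^2h(y_0)=-v(y_0)\phi(y_0)\ge-v(y_0)\phi(y_1)\ge-v(y_0)h(y_1).
\]
Integrating \eqref{Eq3.5} and using \eqref{Eq3.6}, we obtain
\[
W(z)\ge W(y_0)+(p+1)E_0h(y_1)>0.
\]
Suppose that $h'$ has a first zero $z'\in(z,y_3]$. Then $W(z')\ge W(z)>0$, whereas \eqref{Eq3.4} gives $W(z')=\frac{p-1}2g(z')h(z')<0$. This is impossible, so $h'<0$ throughout $D_i$. In particular, $z$ is the only zero of $\phi$, and
\begin{equation}\label{Eq3.7}
W(y_3)\ge W(z)+(p+1)E_0|h(y_2)|>E_0|h(y_2)|.
\end{equation}

Suppose finally that $\phi'(y_3)\ge0$. Since $\phi$ is negative and concave on $[y_2,y_3]$, it is nondecreasing there. Hence $|\phi(y_3)|\le|\phi(y_2)|\le|h(y_2)|$. At $y_3$, the first and last terms on the right of \eqref{Eq3.4} are nonpositive, so
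\[
W(y_3)\le v(y_3)^2|h(y_3)|=v(y_3)|\phi(y_3)|\le v(y_3)|h(y_2)|.
\]
This contradicts \eqref{Eq3.6} and \eqref{Eq3.7}. Therefore $\phi'(y_3)<0$.
\end{proof}

\begin{proposition}\label{Prop3.4}
For small $\eps$, every positive solution with label $J$ is nondegenerate and has Morse index $|J|$.
\end{proposition}
\begin{proof}
Consider the form
\[
Q(\psi)=\int_{-1}^1\bigl(\eps^2\psi'^2+(1-pav^{p-1})\psi^2\bigr)\,dx,\qquad\psi\in H_0^1(-1,1).
\]
Outside $\bigcup_{i\in J}D_i$, its potential is at least $1/2$. Suppose that $\psi\ne0$ is orthogonal on each $D_i$ to the first Neumann eigenfunction of $\mathcal L$. Then $Q(\psi)>0$ by Lemma~\ref{Lem3.3}. These are $|J|$ linear conditions, so the Dirichlet eigenvalue of order $|J|+1$ is positive.

For the opposite bound we use cutoffs, as in \cite[Prop.~6.2]{S}. Fix $\chi_i\in\mathcal C^1$, supported in $D_i$ and equal to one on $[x_i-t,x_i+t]$. Testing \eqref{Eq2.1} with $\chi_i^2v$ gives
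\[
Q(\chi_iv)=\eps^2\int\chi_i'^2v^2\,dx-(p-1)\int a\chi_i^2v^{p+1}\,dx.
\]
The first integral is exponentially small by \eqref{Eq3.2}. The second is at least $c\eps$, because $v\ge\delta e^{-2}$ within distance $\eps$ of $\xi_i$. The functions $\chi_iv$ have disjoint supports, so the first $|J|$ eigenvalues are negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1.1}]
For sufficiently negative $\lambda$, the solutions with label $J$ form a compact set of nondegenerate solutions, hence a finite set. Each has local index $(-1)^{|J|}$, and by \ref{F1} the indices add up to $(-1)^{|J|}$. There is therefore exactly one solution. By the implicit function theorem it depends continuously on $\lambda$. The resulting curve contains a tail of every ray with label $J$, so this label is carried by exactly one end.
\end{proof}

\section{Wells and infinitely many ends}\label{Sec4}
In this section $a$ is $\mathcal C^1$ on every positive interval. We construct solutions with a prescribed number of spikes in each well, and show that these numbers separate ends.

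A \emph{cell} is an interval $[\alpha,\beta]$, contained in a positive interval, with $a'(\alpha)a'(\beta)<0$. A cell that is not a well is a \emph{crest}. Every positive interval contains a crest, since $a$ vanishes at its endpoints.

Fix $\ell\ge1$ disjoint cells $[\alpha_j,\beta_j]$, numbered from left to right. Choose $\eta>0$ such that the intervals $[\alpha_j-\eta,\beta_j+\eta]$ are disjoint and lie in positive intervals, $2\eta<\beta_j-\alpha_j$, and $|a'|\ge\eta$ within distance $\eta$ of every $\alpha_j$ and $\beta_j$. Constants may now depend on these choices.

\subsection{Passage through a cell}
We consider solutions of \eqref{Eq2.1} without a condition at $x=1$, and follow them to the right until they vanish. A \emph{rise} is a point with $v=\delta$ and $v'>0$, and a \emph{fall} is a point with $v=\delta$ and $v'<0$. A \emph{pulse} is an interval from a rise to a fall with $v>\delta$ in its interior. The \emph{gap} following a fall is the maximal adjacent interval in $[-1,1]$ with $0<v<\delta$ in its interior. By convexity and Cauchy uniqueness, a gap ends at a rise, at a simple zero, or at $x=1$.

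\begin{lemma}\label{Lem4.1}
For small $\eps$, every rise $y$ in a cell with $|E(y)|\le\delta^2/8$ starts a pulse. Its length lies between $c\eps$ and $C\eps$, and $v\le C$ on it.
\end{lemma}
\begin{proof}
The function $w(s)=v(y+\eps s)$ solves $w''=w-a(y+\eps s)w^p$. It has $w(0)=\delta$ and, by the energy bound, $\delta/2\le w'(0)\le2\delta$. For the autonomous equation $w''=w-a(y)w^p$, conservation of energy shows that such a solution reaches a maximum and returns to $\delta$ with the opposite slope. The data $(a(y),w'(0))$ range over a compact subset of $(0,\infty)^2$. Continuous dependence and transversality at the level $\delta$ give the assertion uniformly.
\end{proof}

\begin{lemma}\label{Lem4.2}
There are $\kappa,\eps_0>0$ with the following property. Let $\eps\le\eps_0$, let $1\le k\le\kappa/\eps$ be an integer, and let $[\alpha,\beta]$ be one of the cells. Suppose that $v$ has a rise at $\zeta_1\in[\alpha,\beta]$ and that $0\le v\le\delta$ on $[\alpha-\eta,\zeta_1]$. Denote its subsequent rises, before it vanishes, by $\zeta_2<\zeta_3<\cdots$.
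\begin{enumerate}
\item If $i\le k$ and $\zeta_i\le\beta$, then $\zeta_i$ starts a pulse of length at most $C\eps<\eta$, on which $|E|\le\delta^2/8$.
\item Suppose that the cell is a well. If $\zeta_1=\alpha$, then $\zeta_{k+1}$ exists and $\zeta_{k+1}<\alpha+\eta$. If $\zeta_k=\beta$, then the gap after the $k$th pulse ends at a zero before $\beta+\eta$.
\item Suppose that the cell is a crest. The gap after the first pulse ends at a zero before $\alpha+\eta$ if $\zeta_1=\alpha$, and at a rise before $\beta+\eta$ if $\zeta_1=\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The constants below do not depend on $k$ or $\kappa$. By Lemma~\ref{Lem2.1}, $E(\alpha-\eta/2)$ is exponentially small. By \eqref{Eq2.3}, the variation of $E$ is at most $C\eps$ on each pulse given by Lemma~\ref{Lem4.1}. The same bound holds on each subinterval of $[\alpha-\eta,\beta+\eta]$ where $0\le v\le\delta$. Inductively, $|E|\le Ci\eps$ from $\zeta_1$ to the end of the $i$th pulse, as long as $\zeta_i\le\beta$ and $Ci\eps\le\delta^2/8$. This proves (i) for small $\kappa$.

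Within distance $\eta$ of $\alpha$ or $\beta$, the energy is monotone in the same sense as $a$. By \eqref{Eq2.3} and Lemma~\ref{Lem4.1}, there is $\theta>0$ such that each pulse in these regions changes $E$ by at least $2\theta\eps$. By Lemma~\ref{Lem2.1}, for $1\le i\le k$, an interval on which $0\le v\le\delta$ and $|E|\ge i\theta\eps$ has length at most $2\eps\log(C/(i\eps))$. Take $k$ pulses and one such interval for each $i=1,\dots,k$. Since $k!\ge(k/e)^k$, their total length is at most
\begin{equation}\label{Eq4.1}
\sum_{i=1}^k\Bigl(C\eps+2\eps\log\frac C{i\eps}\Bigr)\le C'k\eps\log\frac{C'}{k\eps}<\frac\eta4,
\end{equation}
after decreasing $\kappa$. We also make two observations. A gap on which $E<0$ cannot end at a zero, because $E\ge0$ at zeros. A gap on which $E>0$ cannot end at a rise, because it would then contain a critical point, where $E<0$.

Let the cell be a well and $\zeta_1=\alpha$. Then $E(\alpha)\le E(\alpha-\eta/2)\le\theta\eps$ for small $\eps$. After the $i$th pulse, and up to $\alpha+\eta$, we thus have $E\le-i\theta\eps$. By induction and \eqref{Eq4.1}, each of the first $k$ gaps ends at a rise before $\alpha+\eta/4$.

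Now let the cell be a well and $\zeta_k=\beta$. We claim that $E(\beta)\ge-\theta\eps$. Otherwise $E<-\theta\eps$ on $[\beta-\eta,\beta]$. Counting the gaps backwards from $\beta$, we have $|E|\ge i\theta\eps$ on the part of the $i$th gap lying in this interval. By \eqref{Eq4.1}, $\zeta_1>\beta-\eta/4$. Then $v\le\delta$ on $[\beta-\eta,\beta-\eta/4]$, and $E$ is exponentially small at the midpoint of this interval. This contradiction proves the claim. It follows that $E\ge\theta\eps$ from the end of the $k$th pulse up to $\beta+\eta$. By \eqref{Eq4.1}, the next gap ends before $\beta+\eta/4$, and it must end at a zero. This proves (ii).

For a crest with $\zeta_1=\alpha$, we have $E(\alpha)\ge E(\alpha-\eta/2)\ge-\theta\eps$, and the argument just given produces a zero. For a crest with $\zeta_1=\beta$, we have $v\le\delta$ on $[\beta-\eta,\beta]$, so $E(\beta)\le E(\beta-\eta/2)\le\theta\eps$. The first argument in (ii), with $k=1$, then produces a rise.
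\end{proof}

Call $\kk=(k_1,\dots,k_\ell)$ \emph{admissible} if its entries are positive integers and $k_j=1$ for every crest. Put $\eps_\kk=\min\{\eps_0,\kappa/\max_jk_j\}$. Let $Z_\kk$ be the set of positive Dirichlet solutions $(\eps,v)$ with $\eps\le\eps_\kk$ such that $v'\ne0$ wherever $v=\delta$, there are exactly $k_j$ rises in $[\alpha_j,\beta_j]$ for each $j$, and there are no other rises.

For such a solution, Lemma~\ref{Lem4.2} applies successively to all the cells, because the pulses of the $j$th cell end before $\beta_j+\eta$. By Lemma~\ref{Lem2.1}, $v$ is exponentially small on the positive intervals that contain no cell. We decrease $\eps_0$ so that $-\eps_0^{-2}<\lambda_*$ and
\begin{equation}\label{Eq4.2}
J(u)=\{i:I_i^+\text{ contains a cell}\}\qquad\text{on every }Z_\kk.
\end{equation}

\begin{lemma}\label{Lem4.3}
The set $Z_\kk$ is open and closed in $\mathcal S^+\cap\{\lambda\le-\eps_\kk^{-2}\}$.
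\end{lemma}
\begin{proof}
A solution in $Z_\kk$ has no rise at an endpoint of a cell. Indeed, parts (ii) and (iii) of Lemma~\ref{Lem4.2} would give either an interior zero or an additional rise. Transversal crossings persist under small $\mathcal C^1$ perturbations, so $Z_\kk$ is open.

Let $(\eps,v)$ be a limit of solutions in $Z_\kk$. By Lemma~\ref{Lem4.2}(i), $|E|\le\delta^2/8$ on the closure of $\{v>\delta\}$. Suppose that $v(y)=\delta$ and $v'(y)=0$. Then $v''(y)>0$ by \eqref{Eq2.4}, so $y$ lies in that closure. But $E(y)\le-\delta^2/4$, a contradiction. All crossings of the level $\delta$ are therefore transversal. Hence the rises of $v$ correspond bijectively to those of the approximating solutions and are their limits. The cells are closed, so $(\eps,v)\in Z_\kk$.
\end{proof}

\subsection{Shooting along paths}
For $(\eps,s)\in(0,\eps_\kk]\times[0,\delta]$, consider the solution of \eqref{Eq2.1} with $v(-1)=0$ and $\eps v'(-1)=s$.

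\begin{lemma}\label{Lem4.4}
Every continuous path $t\mapsto(\eps(t),s(t))$ in $(0,\eps_\kk]\times[0,\delta]$ from $\{s=0\}$ to $\{s=\delta\}$ contains a point whose solution belongs to $Z_\kk$.
\end{lemma}
\begin{proof}
To a gap with right endpoint $z$, assign the number
\[
\Theta=\begin{cases}
z&\text{if }v(z)=\delta,\\
2-v(1)/\delta&\text{if }z=1,\\
3-z&\text{if }v(z)=0.
\end{cases}
\]
The formulas agree where they overlap. A value $\Theta<1$ means that the gap ends with a rise at $\Theta$, and $\Theta=2$ means that it ends with $v(1)=0$. The levels $0$ and $\delta$ are crossed transversally. Hence $\Theta$ depends continuously on $t$ whenever the fall that starts the gap does.

We define $\Theta$ in the same way for the initial gap, which starts at $-1$, and set $\Theta=2$ when $s=0$. This function is continuous as well. When $s=\delta$, convexity gives $\Theta\le-1+\eps<\alpha_1$, after decreasing $\eps_0$ if necessary.

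We construct nested compact parameter intervals $T_0\supset T_1\supset\dots\supset T_\ell$, where $T_0$ is the domain of the path. For $j\ge1$ they have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $t\in T_j$, the solution has $k_1+\dots+k_j$ initial pulses before it vanishes. Their endpoints depend continuously on $t$, and their rises are distributed among the first $j$ cells as prescribed by $\kk$.
\item On $T_j$, the function $\Theta$ of the gap following these pulses takes a value below $\beta_j+\eta$ and a value above $2$.
\end{enumerate}

Suppose that $T_{j-1}$ has been constructed. Its function $\Theta$ takes a value below $\alpha_j$ and a value at least $2$. There is therefore a subinterval on which $\Theta\in[\alpha_j,\beta_j]$, with the values $\alpha_j$ and $\beta_j$ at its endpoints. Reversing the parameter if necessary, write it as $[t_0,t_1]$, with $\Theta(t_0)=\alpha_j$ and $\Theta(t_1)=\beta_j$. On this interval, Lemma~\ref{Lem4.2} applies to the $j$th cell with $k=k_j$ and $\zeta_1=\Theta$. If the cell is a crest, parts (i) and (iii) show that we can take $T_j=[t_0,t_1]$.

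Let the cell be a well. Suppose that, for some $i\le k_j$, the rises $\zeta_1,\dots,\zeta_i$ exist on $[t_0,t_i]$, are continuous in $t$, lie in the cell, and satisfy $\zeta_i(t_i)=\beta_j$. This holds for $i=1$. Let $\Theta_i$ belong to the gap after the $i$th pulse. Lemma~\ref{Lem4.2}(ii) gives $\Theta_i(t_0)<\beta_j$, and clearly $\Theta_i(t_i)>\beta_j$. If $i<k_j$, let $t_{i+1}$ be the first parameter with $\Theta_i=\beta_j$. Then the supposition holds for $i+1$, with $\zeta_{i+1}=\Theta_i$. When $i=k_j$, Lemma~\ref{Lem4.2}(ii) gives $\Theta_i(t_i)>2$, and we take $T_j=[t_0,t_i]$.

Finally, (b) gives a parameter in $T_\ell$ with $\Theta=2$. Its solution belongs to $Z_\kk$.
\end{proof}

\begin{proposition}\label{Prop4.5}
For every admissible $\kk$, the set $Z_\kk$ contains a solution for each $\eps\le\eps_\kk$, and it contains a ray.
\end{proposition}
\begin{proof}
A path with constant $\eps$ in Lemma~\ref{Lem4.4} gives the first assertion.

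Fix $0<\eps_1<\eps_\kk$. By \ref{F2} and Lemma~\ref{Lem4.3}, the set $Z_\kk\cap\{\eps\ge\eps_1\}$ is compact. Its elements satisfy $\eps v'(-1)\le\delta$, since otherwise there would be a rise before $-1+\eps$. By Cauchy uniqueness, the map $(\eps,v)\mapsto(\eps,\eps v'(-1))$ sends this set homeomorphically onto a compact subset of $[\eps_1,\eps_\kk]\times[0,\delta]$.

We use the classical crossing lemma (see, for example, \cite{RZ}): a compact subset of a rectangle that meets every path in the rectangle from the bottom to the top contains a connected set meeting both vertical sides. By Lemma~\ref{Lem4.4}, some component of $Z_\kk$ therefore meets both levels $\eps_1$ and $\eps_\kk$. There are only finitely many solutions at the level $\eps_\kk$, so one component does this for arbitrarily small $\eps_1$. By Lemma~\ref{Lem4.3}, it is a component of $G\cap\{\lambda\le-\eps_\kk^{-2}\}$. Since $\lambda$ is unbounded below on it, it contains a ray.
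\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1.2}]
Let $J\ni i$. As cells, choose a well in $I_i^+$ and a crest in each other positive interval indexed by $J$. There are infinitely many admissible vectors $\kk$. Each gives a ray in $Z_\kk$, with label $J$ by \eqref{Eq4.2}. If $\kk\ne\kk'$, then $Z_\kk$ and $Z_{\kk'}$ are disjoint, and both are open and closed in the solution set below a common level of $\lambda$. Their rays therefore define different ends.

For the counting estimate, take the $m$ wells as cells. For $\eps\le\eps_0$, every $\kk$ with $1\le k_j\le\kappa/\eps$ gives a different solution. There are $\lfloor\kappa/\eps\rfloor^m$ such vectors, and $1/\eps=|\lambda|^{1/2}$.
\end{proof}

\section{Labels and generic components}\label{Sec5}
Suppose that all positive intervals are unimodal. For a noncompact component $\Gamma$ of $G$, let $\mathcal J(\Gamma)$ be the set of labels of its ends. If $\Gamma$ is the principal component, we also include the empty set in $\mathcal J(\Gamma)$. By Theorem~\ref{Th1.1}, these $K$ nonempty families partition the set of all subsets of $\{1,\dots,n\}$.

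\begin{lemma}\label{Lem5.1}
If all positive intervals are unimodal, then each family $\mathcal J(\Gamma)$ has as many members of odd cardinality as of even cardinality. In particular, $K\le2^{n-1}$.
\end{lemma}
\begin{proof}
Choose $b$ below all the numbers $\lambda_J$, and $b'$ above all parameter values on $\Sb$. Let $\Gamma$ be nonprincipal. At the level $b$, it contains one solution of index $(-1)^{|J|}$ for each $J\in\mathcal J(\Gamma)$, and no others. At the level $b'$ it is empty. Hence \ref{F3} gives
\[
\sum_{J\in\mathcal J(\Gamma)}(-1)^{|J|}=0.
\]
The sum of $(-1)^{|J|}$ over all subsets of $\{1,\dots,n\}$ is zero, so this identity also holds for the principal component. Each family thus has at least two members, and $2K\le2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1.3}]
Let $\mathcal M_n\subset\A_n$ consist of the weights whose critical points in $\{a>0\}$ are nondegenerate. This set is open, because the zeros of $a$ are simple. It is dense, because Sard's theorem applied to $a'$ shows that $a(x)-sx$ has only nondegenerate critical points for almost every $s$. Thus $\mathcal M_n\cap\mathcal R_n$ is residual. Let $a$ belong to it.

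If $a$ has exactly $n$ critical points in $\{a>0\}$, every positive interval is unimodal. Theorem~\ref{Th1.1} and \ref{F4} give $2K-1=2^n-1$. Each family $\mathcal J(\Gamma)$ then has two members, and Lemma~\ref{Lem5.1} gives the assertion on parities.

Otherwise, some positive interval contains at least two critical points. One of them is a nondegenerate local minimum, so there is a well. Theorem~\ref{Th1.2} and \ref{F4} give $K=\infty$.

Both conditions are open in $\mathcal M_n$. The first holds for $a(x)=-\cos(n\pi(x+1))$. The second holds after a smooth modification of this weight that creates a nondegenerate positive local minimum and keeps the weight in $\mathcal M_n$.
\end{proof}

\section{Even weights and symmetry breaking}\label{Sec6}
Assume the hypotheses of Theorem~\ref{Th1.4}. The reflection $\Rf u(x)=u(-x)$ preserves $G$ and acts on labels by $\Rf J=\{n+1-i:i\in J\}$. By the uniqueness in Theorem~\ref{Th1.1}, for sufficiently negative $\lambda$ the solution with label $J$ is even exactly when $\Rf J=J$. Since $n$ is even, there are $2^{n/2}$ invariant subsets, including the empty one, and all have even cardinality.

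\begin{proposition}\label{Prop6.1}
The principal component has at least two ends made of nonsymmetric solutions, and $K\le2^{n-1}-2^{n/2-1}$.
\end{proposition}
\begin{proof}
Let $s(\Gamma)$ be the number of invariant members of $\mathcal J(\Gamma)$. If $s(\Gamma)>0$, then $\Gamma$ contains an even solution or $\oo$, so $\Rf\Gamma=\Gamma$. The noninvariant members of $\mathcal J(\Gamma)$ then come in pairs. Since $|\mathcal J(\Gamma)|$ is even by Lemma~\ref{Lem5.1}, $s(\Gamma)$ is even, and hence $s(\Gamma)\ge2$.

By the same lemma, $\mathcal J(\Gamma)$ has at least $s(\Gamma)$ members of odd cardinality, and none of these is invariant. The family of the principal component contains the empty set, so the first assertion follows. Moreover, $|\mathcal J(\Gamma)|\ge2s(\Gamma)$, which gives
\[
2^{n-1}-K=\sum_\Gamma\Bigl(\frac{|\mathcal J(\Gamma)|}2-1\Bigr)
\ge\sum_{s(\Gamma)>0}\bigl(s(\Gamma)-1\bigr)
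\ge\frac12\sum_\Gamma s(\Gamma)=2^{n/2-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop6.2}
There are at least $2^{n/2-1}$ symmetry-breaking points.
\end{proposition}
\begin{proof}
We may assume that there are finitely many. Let $\Delta(\lambda)$ be the sum of the local indices of the nonsymmetric positive solutions at $\lambda$. It is a finite sum by \ref{F2}, and it vanishes for large $\lambda$. For sufficiently negative $\lambda$, Theorem~\ref{Th1.1} gives
\[
\Delta(\lambda)=\sum_{\Rf J\ne J}(-1)^{|J|}=-\sum_{\Rf J=J}(-1)^{|J|}=-2^{n/2}.
\]

Fix $\lambda_0$ and choose small disjoint balls around the finitely many $u_0$ with $(\lambda_0,u_0)\in\Sb$. By compactness, they contain all positive solutions for $\lambda$ near $\lambda_0$. A ball around a nonsymmetric solution contains no even function, so it contributes a constant to $\Delta$ by homotopy invariance. A ball around an even solution that is not a symmetry-breaking point contributes zero. So does a ball around $u_0=0$, since the parametrization in \ref{F2} shows that the solutions near $\oo$ are even.

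Let $(\lambda_0,u_0)$ be a symmetry-breaking point, approached by nonsymmetric solutions $(\lambda_j,u_j)$. The functions $(u_j-\Rf u_j)/\norm{u_j-\Rf u_j}_\infty$ solve linear Dirichlet problems whose coefficients converge to those of the linearization at $(\lambda_0,u_0)$. A subsequence converges to a nonzero odd element of its kernel. The kernel is one-dimensional, so the linearization is invertible on even functions. The nearby even solutions therefore form a graph $u_{\mathrm s}(\lambda)$. The ball around $u_0$ contributes
\[
\iota_{\lambda_0}(u_0)-\iota_\lambda(u_{\mathrm s}(\lambda))
\]
to $\Delta(\lambda)$. Since $|\iota_\lambda|\le1$, its values on the two sides of $\lambda_0$ differ by at most two.

Thus $\Delta$ is locally constant away from the parameters of the symmetry-breaking points, and each such point accounts for a jump of at most two. The total change of $\Delta$ is $2^{n/2}$, which proves the bound.
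\end{proof}

These two propositions prove Theorem~\ref{Th1.4}. The points in Proposition~\ref{Prop6.2} are counted over all even branches, and need not all lie on the branch issuing from $\oo$.

\section{Examples and further questions}\label{Sec7}

\subsection{Trigonometric and polynomial weights}
After an affine change of variable, Theorem~\ref{Th1.1} applies to the weights $\sin((2n-1)\pi x)$ on $(0,1)$, whose diagrams were computed in \cite{FL} for $n=2,3,4$. For every $n\ge2$ and all sufficiently negative $\lambda$, there are exactly $\binom nj$ positive solutions with $j$ maxima, for $1\le j\le n$, and no others. Each has Morse index $j$.

The polynomial
\[
a(x)=\Bigl(x^2-\frac1{16}\Bigr)\Bigl(\frac9{16}-x^2\Bigr)
\]
from \cite[Sec.~7.1]{S} has two unimodal positive intervals. Its graph has exactly three ends, and by Theorem~\ref{Th1.4} all three belong to the principal component. In particular, the two nonsymmetric ends are connected to $\oo$. By Theorem~\ref{Th1.3}, a generic small perturbation of this weight has exactly two noncompact components.

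Changing one sign gives
\[
a(x)=\Bigl(x^2+\frac1{16}\Bigr)\Bigl(\frac9{16}-x^2\Bigr),
\]
which has a single positive interval, with a well around $0$. The lower bounds of \cite{S} provide one end and one noncompact component. By Theorems~\ref{Th1.2} and~\ref{Th1.3}, there are infinitely many ends, and generic small perturbations have infinitely many noncompact components.

\subsection{Open problems}
Our alternative does not cover weights that have no well but are constant on a subinterval of a positive interval, nor non-unimodal weights that are merely continuous. For unimodal weights, Theorem~\ref{Th1.1} and \ref{F2} show that there are finitely many compact components, but we do not determine their number. Lemma~\ref{Lem5.1} restricts which labels can share a component without identifying them. Finally, for a weight with only nondegenerate critical points in $\{a>0\}$, of which $m\ge1$ are local minima, we do not know whether the order $|\lambda|^{m/2}$ in Theorem~\ref{Th1.2} is also an upper bound.

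\end{document}
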